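\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\cl}{\ensuremath{\mathcal{L}}}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}}
\renewcommand{\O}{\ensuremath{\mathcal{O}}}
\newcommand{\MinInL}{\textsc{Min-Internal \cl-Tree}}
\newcommand{\MaxInL}{\textsc{Max-Internal \cl-Tree}}

\title{One Tie Decides: A Short Proof of the\\ Kernel Lower Bounds for LDFS Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problems of deciding whether Lexicographic Depth-First Search (LDFS) can produce a search tree with at most, or at least, $k$ internal vertices. Beisegel, K\"ohler, Scheffler, and Strehler [arXiv:2609.29451] recently proved that neither problem has a polynomial compression in $k$ plus the vertex cover number, unless \collapse. We derive both bounds from one short reduction from satisfiability. The formula determines whether the search can reach a tie between two fixed vertices, and a bundle of three-vertex paths converts the order of these two vertices into a large gap in the number of internal vertices.
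\end{abstract}

\section{Introduction}

A graph search usually has many possible runs on the same graph, and the resulting spanning trees may have very different shapes. Bergougnoux et al.~\cite{dfs} asked how hard it is to find a run of Depth-First Search (DFS) whose tree has few or many leaves. Among other results, they obtained kernels with $\O(k^3)$ vertices for deciding whether some DFS tree has at most, or at least, $k$ internal vertices.

\emph{Lexicographic DFS} (LDFS), due to Corneil and Krueger~\cite{ldfs}, refines DFS by consulting older visited neighbors whenever the most recent one does not determine the next vertex. Beisegel, K\"ohler, Scheffler, and Strehler~\cite{source} showed that this refinement changes the picture. Both problems still have kernels with $\O(k\cdot 4^k)$ vertices. However, unless \collapse, they have no polynomial compression, even if the vertex cover number is added to the parameter.

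The proofs of these lower bounds~\cite[Section~3.1]{source} start from a variant of \textsc{Clique} parameterized by vertex cover~\cite{cross}. They steer LDFS through a sequence of gadgets and follow it to its end, in order to read off the size of a clique from the exact number of internal vertices. Maximization needs further gadgets and a second analysis. In both cases, linearly many copies of the construction compensate for the free choice of the start vertex.

\paragraph{Our Contribution.}
We give a simpler proof of both lower bounds in their full form (Theorem~\ref{thm:main}). The idea is to replace the exact count by a gap. We use a graph with a small vertex cover and vertices $s,a,b$ such that LDFS, started in $s$, can visit $a$ before $b$ if and only if a given formula is satisfiable. To $a$ and $b$ we attach many paths on three vertices. Each path contributes one or two internal vertices, depending only on the order of $a$ and $b$. Together the paths outweigh the rest of the graph, so we never need to know how the search completes that part. Exchanging the two attachment points turns minimization into maximization, and two copies suffice to deal with the start vertex.

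The graph encoding the formula is not new. Beisegel et al.~\cite[Section~4]{endvertex} used it for the end-vertex problem of Maximal Neighborhood Search, and Claim~\ref{claim:formula} adapts their argument to LDFS. Joining copies at a cut vertex to control the start is borrowed from~\cite{source}, and the way we bound the number of internal vertices outside a vertex cover is from~\cite{dfs}. What we add is the gap construction. We prove everything we need about LDFS; the only result used without proof is the standard compression lower bound for satisfiability.

\section{Preliminaries}

We consider finite, simple, connected graphs. The \emph{vertex cover number} of $G$ is denoted by $\tau(G)$. Given a vertex ordering, $u\prec v$ means that $u$ is to the left of $v$.

LDFS~\cite{ldfs} labels each unvisited vertex with the visiting times of its visited neighbors, latest first, and always visits a vertex with lexicographically largest label. The start vertex is arbitrary, and so is the choice in case of a tie. The resulting sequence is an \emph{LDFS ordering}. At a given step, we say that an unvisited vertex $y$ \emph{beats} an unvisited vertex $x$ if its label is strictly larger. Equivalently, some visited vertex is adjacent to exactly one of $x$ and $y$, and the most recent such vertex is adjacent to~$y$.

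In particular, $y$ beats $x$ if the visited neighbors of $x$ form a proper subset of those of $y$. This has two consequences. Every vertex but the first has a neighbor to its left. Moreover, whenever some unvisited vertices are adjacent to all visited ones, these are exactly the possible next vertices.

The \emph{\cl-tree} of an LDFS ordering is rooted in the first vertex, and the parent of any other vertex is the last of its neighbors to its left. The root and all vertices with a child are \emph{internal}; the others are \emph{leaves}. Given a graph and an integer $k$, the problem \MinInL{} (\MaxInL) of LDFS asks whether the \cl-tree of some LDFS ordering has at most (at least) $k$ internal vertices.

A \emph{compression} is a polynomial-time algorithm that maps each instance of a problem to an equivalent instance of some fixed language. It is \emph{polynomial} if the length of its output is bounded by a polynomial in the parameter. Polynomial kernels are a special case. We rely on the following result, which builds on work of Fortnow and Santhanam~\cite{fs}.

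\begin{theorem}[Dell and van Melkebeek~\cite{dvm}]\label{thm:sat}
Let $d\geq 3$ be an integer and let $\varepsilon>0$. Unless \collapse, satisfiability of $d$-CNF formulas with $n$ variables has no compression to $\O(n^{d-\varepsilon})$ bits.
\end{theorem}

\section{Lower Bound for Kernels}

\begin{theorem}[Beisegel, K\"ohler, Scheffler, and Strehler~\cite{source}]\label{thm:main}
Unless \collapse, neither \MinInL{} nor \MaxInL{} of LDFS has a polynomial compression with respect to the parameter $k+\tau$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a CNF formula with $n\geq 1$ variables. We may assume that no clause contains two complementary literals. Let $X$ be the set of all $2n$ literals, let $C$ be the set of clauses, and put $t=8n+12$. The graph $G$ has the vertices $X\cup C\cup\{s,a,b\}$ and $p_i,q_i,r_i$ for $1\leq i\leq t$. It has exactly the following edges (see Figure~\ref{fig:graph}).

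\begin{enumerate}
\item Two distinct literals are adjacent unless they are complementary. A clause is adjacent to the literals that it does \emph{not} contain.
\item The vertices $s$ and $b$ are adjacent to all of $X\cup C$. The vertex $a$ is adjacent to all of $X\cup\{b\}$.
\item Each $p_iq_ir_i$ is a path. For the minimization problem we add the edges $ap_i$ and $bq_i$. For the maximization problem we add $bp_i$ and $aq_i$ instead.
\end{enumerate}

\begin{figure}[t]
\centering
\begin{tikzpicture}[
  vertex/.style={draw,circle,thick,fill=white,inner sep=0pt,minimum size=6pt},
  blob/.style={draw,rounded corners,fill=black!10,minimum width=1.1cm,minimum height=0.7cm}]
\node[vertex,label=left:$s$] (s) at (0,0) {};
\node[blob] (X) at (2,0.8) {$X$};
\node[blob] (C) at (2,-0.8) {$C$};
\node[vertex,label=above:$a$] (a) at (4.2,0.8) {};
\node[vertex,label=below:$b$] (b) at (4.2,-0.8) {};
\node[vertex,label=above:$p_i$] (p) at (6.2,0.8) {};
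\node[vertex,label=below:$q_i$] (q) at (6.2,-0.8) {};
\node[vertex,label=below:$r_i$] (r) at (7.7,-0.8) {};
\draw[line width=2.5pt,black!45] (s)--(X) (s)--(C) (a)--(X) (b)--(X) (b)--(C);
\draw[thick,dashed] (X)--(C);
\draw[thick] (a)--(b) (a)--(p) (b)--(q) (p)--(q) (q)--(r);
\draw[dotted,rounded corners] (5.6,-1.5) rectangle (8.5,1.5);
\node at (7.5,0.4) {$t$ paths};
\end{tikzpicture}
\caption{The graph $G$ for minimization. Thick lines stand for all possible edges, and the dashed line joins each clause to the literals it does not contain. For maximization, $ap_i$ and $bq_i$ are replaced by $bp_i$ and $aq_i$.}\label{fig:graph}
\end{figure}

We first relate the formula to the order of $a$ and $b$.

\begin{claim}\label{claim:formula}
Every LDFS ordering of $G$ starting in $s$ visits some literal before both $a$ and $b$. There is such an ordering with $a\prec b$ if and only if $\varphi$ is satisfiable.
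\end{claim}

\begin{claimproof}
LDFS picks common neighbors of all visited vertices as long as there are any. Hence $s$ is followed by a maximal clique $K$ of $G[X\cup C]$, and every such clique can occur. Since $C$ is independent and every clause has a neighbor in $X$, the clique $K$ contains a literal.

Consider the step after $K$. As $b$ is adjacent to all of $K$, it beats every vertex with a non-neighbor in $K$. This rules out the path vertices and, by maximality of $K$, the rest of $X\cup C$. If $K$ contains a clause, it also rules out $a$, so $b$ is next. If $K\subseteq X$, then $a$ and $b$ are tied, so $a$ may be next.

Thus $a\prec b$ is possible if and only if some $K\subseteq X$ is a maximal clique of $G[X\cup C]$. This means that $K$ contains exactly one literal of each variable and that each clause has a non-neighbor in $K$, that is, contains a literal of $K$. Such sets are precisely the satisfying assignments of $\varphi$.
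\end{claimproof}

Next, we show that every path is entered from the later of $a$ and $b$, which determines whether $p_i$ is a leaf.

\begin{claim}\label{claim:paths}
For every LDFS ordering of $G$ starting in $s$, the vertex $p_i$ is internal in the \cl-tree if and only if it is adjacent to the later of $a$ and $b$.
\end{claim}

\begin{claimproof}
Write $\{a,b\}=\{x,y\}$ with $x\prec y$, and let $x'$ and $y'$ be the neighbors of $x$ and $y$ in $\{p_i,q_i\}$, respectively. Note that $r_i$ is visited after its only neighbor $q_i$.

Suppose that $x'\prec y'$. When $x'$ is chosen, its set of visited neighbors is then $\{x\}$. If $y$ is still unvisited, it beats $x'$, since it is adjacent to $x$ and, by Claim~\ref{claim:formula}, to a visited literal. If $y$ has been visited, then $y'$ beats $x'$, since $x\prec y$. Both cases contradict the choice of $x'$.

So $y'\prec x'$. The only neighbor that $y'$ can have to its left is now $y$, which gives $x\prec y\prec y'\prec x'$. Therefore, $y'$ is the parent of $x'$. If $p_i=y'$, then $p_i$ is internal. If $p_i=x'$, then both neighbors of $p_i$ are to its left, and it is a leaf.
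\end{claimproof}

To remove the assumption on the start vertex, let $H$ consist of two copies $G_1$ and $G_2$ of $G$ that share the vertex $s$ and are otherwise disjoint.

\begin{claim}\label{claim:copies}
The LDFS orderings of $H$ have the following properties.
\begin{enumerate}[(i)]
\item If $\sigma_1$ and $\sigma_2$ are LDFS orderings of $G_1$ and $G_2$ starting in $s$, then $\sigma_1$ followed by $\sigma_2-s$ is an LDFS ordering of $H$.
\item Every LDFS ordering of $H$ induces, on at least one copy, an LDFS ordering starting in $s$.
\end{enumerate}
In both cases, a vertex $p_i$ of such a copy is internal in the \cl-tree of $H$ if and only if it is internal in the \cl-tree of the copy.
\end{claim}

\begin{claimproof}
A vertex of $G_j-s$ has all its neighbors in $G_j$. Hence its parent, and whether it beats another vertex of $G_j-s$, depend only on the ordering induced on $G_j$. This yields the last statement, as $p_i$ is not adjacent to $s$.

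For (i), it remains to compare vertices of different copies. During $\sigma_1$, a vertex of $G_2-s$ has no visited neighbor except possibly the very first vertex $s$. So it cannot beat the next vertex of $\sigma_1-s$, which has a visited neighbor. For (ii), choose $j$ such that the start vertex is not in $G_j-s$. Then each vertex of $G_j-s$ has a neighbor in $G_j$ to its left, so the induced ordering starts in $s$.
\end{claimproof}

Now let $T$ be the \cl-tree of any LDFS ordering of $H$. Let $\iota$ be its number of internal vertices, and let $\pi$ be the number of internal vertices among the $2t$ vertices $p_i$ of the two copies. The $2t$ vertices $q_i$ are cut vertices of $H$, so they are all internal. Let $Z$ consist of $s$ and of both copies of $X\cup\{a,b\}$; thus $|Z|=4n+5$. Every internal clause vertex has a child in $Z$, so there are at most $|Z|$ of them. A vertex $r_i$ is internal only if it is the root. Hence at most $2|Z|+1=t-1$ internal vertices are not of the form $p_i$ or $q_i$, and
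\begin{equation}\label{eq:count}
2t+\pi\;\leq\;\iota\;<\;3t+\pi.
\end{equation}

We apply Claims~\ref{claim:formula} and~\ref{claim:copies}. If $\varphi$ is satisfiable, then some LDFS ordering of $H$ searches both copies from $s$ with $a\prec b$. If $\varphi$ is unsatisfiable, then every LDFS ordering of $H$ searches at least one copy from $s$ with $b\prec a$. Claim~\ref{claim:paths} and~\eqref{eq:count} separate these two cases.

\begin{description}
\item[Minimization.] Here $p_i$ is adjacent to $a$. If $\varphi$ is satisfiable, some ordering has $\pi=0$ and thus $\iota<3t$. Otherwise, every ordering has $\pi\geq t$ and thus $\iota\geq 3t$. We set $k=3t-1$.
\item[Maximization.] Here $p_i$ is adjacent to $b$. If $\varphi$ is satisfiable, some ordering has $\pi=2t$ and thus $\iota\geq 4t$. Otherwise, every ordering has $\pi\leq t$ and thus $\iota<4t$. We set $k=4t$.
\end{description}

For either problem, $(H,k)$ is computable in polynomial time and is a YES-instance if and only if $\varphi$ is satisfiable. The set $Z$ together with the vertices $q_i$ is a vertex cover of $H$, so $k+\tau(H)\leq 7t=\O(n)$, whatever the number and length of the clauses. A polynomial compression for either problem would therefore compress all CNF formulas to $\O(n^c)$ bits for some integer $c\geq 2$. Theorem~\ref{thm:sat} with $d=c+1$ and $\varepsilon=1$ then gives \collapse.
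\end{proof}

\section{Further Research}

The parameter of our instances is linear in the number of variables. Applied to 3-CNF formulas, the reduction thus also shows that neither problem can be solved on a graph $H$ in time $2^{o(k+\tau(H))}\cdot|V(H)|^{\O(1)}$, unless the Exponential Time Hypothesis~\cite{eth} fails. We do not know whether a running time of $2^{\O(k)}\cdot|V(H)|^{\O(1)}$ can be achieved.

Both our reduction and those of~\cite{source} make LDFS traverse a large clique. It would be interesting to know whether the lower bounds persist on graphs without large cliques, and on bipartite graphs in particular.

\end{document}
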